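# The regularity of a subspace arrangement from Hilbert's syzygy theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Derksen and Sidman proved that an intersection of $d$ ideals generated by linear forms is $d$-regular. We give a short proof, over any field, that uses only the comparison theorem for free resolutions and Hilbert's syzygy theorem. A chain homotopy turns a minimal syzygy of too high a degree into another one, a step further along the resolution. This can be repeated until the resolution is longer than Hilbert's theorem allows.

## 1. Introduction

Let $k$ be a field, let $S=k[x_1,\dots,x_n]$ have the standard grading, and let $\mathfrak m=(x_1,\dots,x_n)$. A *linear ideal* is an ideal generated by linear forms. A homogeneous ideal with minimal graded free resolution $\cdots\to F_1\to F_0$ is *$d$-regular* if each $F_p$ is generated in degrees at most $p+d$.

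**Theorem** (Derksen–Sidman [DS1, Theorem 2.1]). *If $I_1,\dots,I_d\subseteq S$ are linear ideals, then $I=I_1\cap\dots\cap I_d$ is $d$-regular.*

In other words, the ideal of any union of $d$ linear subspaces of projective space is $d$-regular. This answered a question of Sturmfels. The bound is attained by $d$ distinct hyperplanes.

### Previous proofs

The original proof [DS1] adapts the method by which Conca and Herzog [CH] showed that the product $I_1\cdots I_d$ is $d$-regular. It proves the stronger statement that $I+L$ is $d$-regular for every linear ideal $L$, by induction on $d$, on $n$ and on the height of $L$. The inductive step cuts by a general hyperplane, bounds a saturation degree, and applies a lemma of Bayer and Stillman [BS, Lemma 1.8].

Derksen and Sidman later organized this argument into their method of approximation [DS2, Theorems 3.3, 3.5 and 4.4], which Conca, Nguyen and Vu generalized [CNV, §4]. That version runs a descending induction along a general filter-regular sequence. It rests on the formula
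$$\operatorname{reg}M=\max\{\operatorname{reg}H^0_{\mathfrak m}(M),\ \operatorname{reg}(M/yM)\}$$
for a linear form $y$ that is filter-regular on $M$ [CH, Proposition 1.2].

These are the simplest proofs I know of. Later work gives another proof for products [CT1] and sharper bounds for arrangements in general position [CT2, HHT].

### What is new

The contribution is the proof in §2. It keeps two elementary observations from [CH, DS1]:

- Unused variables may be discarded.
- If $x\in I_i$ and $J$ is the intersection of the other ideals, then $xJ\subseteq I\subseteq J$.

All the rest of the earlier argument is replaced by one homotopy identity, read modulo $\mathfrak m^2$. There are no hyperplane sections, so the statement need not be strengthened to survive them, and we induct on $d$ with the theorem exactly as stated. The proof needs no general linear forms, associated primes, saturation or cohomology. It uses no property of regularity beyond the definition, not even its behavior in short exact sequences.

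Homotopies for multiplication by a ring element are a classical tool. So is the idea of showing that a resolution is large by finding a Koszul complex in it; see [BE], and [E2, Chapter 7] for linear strands. To my knowledge these ideas have not been applied to this theorem before.

### The two facts we use

We write a minimal graded free resolution as $F=\bigoplus_{p\ge0}F_p$, with a degree-preserving differential $\partial$ and with $F_{-1}=0$. Minimality means that $\partial F\subseteq\mathfrak mF$.

**(A) Hilbert's syzygy theorem** [E1, Theorem 1.13]. If $n\geq1$ and $F$ is the minimal resolution of a homogeneous ideal $I\subseteq S$, then $F_p=0$ for $p\ge n$. This is the usual bound $\operatorname{pd}(S/I)\le n$.

**(B) The comparison theorem** [E1, Proposition A3.13], in graded form. A homogeneous homomorphism of degree $e$ between graded modules lifts to a chain map $F\to G$ of degree $e$ between their graded free resolutions. Any two such lifts differ by $\partial h+h\partial$, for some $S$-linear map $h\colon F\to G$ of degree $e$ with $h(F_p)\subseteq G_{p+1}$.

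## 2. Proof of the theorem

We induct on $d$, for all $n$ at once. For $d=0$ the empty intersection is $S$, which is $0$-regular. Let $d\ge1$. We may assume $I\ne0$.

From the linear generators of $I_1,\dots,I_d$ choose a maximal linearly independent set, and change coordinates so that it is $x_1,\dots,x_c$. Each $I_i$ is then extended from a linear ideal $I_i'$ of $S'=k[x_1,\dots,x_c]$. Since $S$ is free over $S'$, tensoring the minimal resolution of $\bigcap I_i'$ with $S$ gives that of $I$. So we may replace $S$ by $S'$ and assume that *every variable lies in some $I_i$*.

Let $F$ be the minimal resolution of $I$, and fix a homogeneous basis of each $F_p$. Call a homogeneous element $w\in F_p$ *high* if $\deg w\ge p+d+1$. We must show that no basis element is high.

**Step 1.** *For each variable $x$ there is an $S$-linear map $h\colon F\to F$ of degree $1$, with $h(F_p)\subseteq F_{p+1}$, such that*
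$$\partial h(w)+h(\partial w)\equiv xw \pmod{\mathfrak m^2F}\qquad\text{for every high }w. \tag{1}$$

Choose $i$ with $x\in I_i$. Let $J=\bigcap_{j\ne i}I_j$, and let $G$ be the minimal resolution of $J$. Multiplication by $x$ on $I$ factors as
$$I\hookrightarrow J\xrightarrow{\ x\ }I .$$
Lift these two maps to chain maps $\alpha\colon F\to G$ and $\beta\colon G\to F$, of degrees $0$ and $1$. Both $\beta\alpha$ and $x\cdot\mathrm{id}_F$ lift multiplication by $x$, so (B) gives $h$ with
$$\partial h+h\partial=x\cdot\mathrm{id}_F-\beta\alpha .$$
If $w\in F_p$ is high, then $\alpha(w)$ has degree at least $p+d+1$. By induction, $G_p$ is generated in degrees at most $p+d-1$. Hence $\alpha(w)\in\mathfrak m^2G$, and so $\beta\alpha(w)\in\mathfrak m^2F$. This proves (1).

**Step 2.** *No basis element is high.*

For $0\le p\le n$ put $\mathfrak a_p=(x_1,\dots,x_p)+\mathfrak m^2$. Call $w\in F_p$ *bad* if
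$$w\text{ is high},\qquad w\notin\mathfrak mF,\qquad \partial w\in\mathfrak a_pF .$$

Suppose that some basis element $u\in F_q$ is high, and take $q$ as small as possible. Then $F_{q-1}$ is generated in degrees at most $q+d-1$, so $\partial u\in\mathfrak m^2F$. Thus $u$ is bad.

Now choose a bad $w\in F_p$ with $p$ as large as possible. By (A) we have $p<n$, so we can apply Step 1 to the variable $x_{p+1}$. We claim that $v=h(w)\in F_{p+1}$ is also bad. Since $h$ is $S$-linear, $h(\partial w)\in\mathfrak a_pF$, and (1) gives
$$\partial v\equiv x_{p+1}w\pmod{\mathfrak a_pF}. \tag{2}$$
We check the three conditions.

- The element $v$ is high, because $h$ has degree $1$.
- Since $w$ is homogeneous and not in $\mathfrak mF$, one of its coordinates is a nonzero constant. As $x_{p+1}\notin\mathfrak a_p$, (2) shows that $\partial v\notin\mathfrak a_pF$. But $\partial(\mathfrak mF)\subseteq\mathfrak m^2F\subseteq\mathfrak a_pF$. Hence $v\notin\mathfrak mF$.
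- By (2), $\partial v\in\mathfrak a_{p+1}F$.

So $v$ is bad, contradicting the choice of $p$. $\qquad\blacksquare$

## 3. The same proof gives the companion results

The proof of the theorem is complete. We note that Steps 1 and 2 used only that, for each variable $x$, there is a $(d-1)$-regular homogeneous ideal $J$ with $xJ\subseteq I\subseteq J$. They therefore show that *every homogeneous ideal $I$ with this property, in $n\ge 1$ variables, is $d$-regular*. This is the approximation criterion of [DS2, Corollary 3.7] for ideals.

In particular we recover the following case of [DS2, Theorem 4.4]. It contains both the stronger statement [DS1, Proposition 2.2] and the Conca–Herzog theorem on products [CH, Theorem 3.1].

**Corollary.** *Let $P_1,\dots,P_s$ be products of linear ideals, with $d$ factors in total, and let $L$ be a linear ideal. Then $I=(P_1\cap\dots\cap P_s)+L$ is $d$-regular.*

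*Proof.* Induct on $d$, reading an empty product as $S$. For $d=0$ we have $I=S$. Let $d\ge1$ and $I\neq0$. As in §2, we may assume that each variable $x$ lies in $L$ or in one of the $d$ factors. In the first case take $J=S$. In the second case, obtain $J$ from the expression for $I$ by deleting that factor. In both cases $xJ\subseteq I\subseteq J$ and $J$ is $(d-1)$-regular, so Steps 1 and 2 apply. $\blacksquare$

## References

Result numbers in [DS1], [DS2] and [CNV] refer to the arXiv versions.

[BS] D. Bayer and M. Stillman, *A criterion for detecting $m$-regularity*, Invent. Math. 87 (1987), 1–11.

[BE] D. Buchsbaum and D. Eisenbud, *Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension 3*, Amer. J. Math. 99 (1977), 447–485.

[CH] A. Conca and J. Herzog, *Castelnuovo–Mumford regularity of products of ideals*, Collect. Math. 54 (2003), 137–152; arXiv:math/0210065.

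[CNV] A. Conca, H. D. Nguyen and T. Vu, *Products of ideals of linear forms in quadric hypersurfaces*, arXiv:1706.08066.

[CT1] A. Conca and M. C. Tsakiris, *Resolution of ideals associated to subspace arrangements*, arXiv:1910.01955.

[CT2] A. Conca and M. C. Tsakiris, *On the Castelnuovo–Mumford regularity of subspace arrangements*, J. Eur. Math. Soc. (2026); arXiv:2402.02305.

[DS1] H. Derksen and J. Sidman, *A sharp bound for the Castelnuovo–Mumford regularity of subspace arrangements*, Adv. Math. 172 (2002), 151–157; arXiv:math/0109035.

[DS2] H. Derksen and J. Sidman, *Castelnuovo–Mumford regularity by approximation*, Adv. Math. 188 (2004), 104–123; arXiv:math/0211279.

[E1] D. Eisenbud, *Commutative Algebra with a View Toward Algebraic Geometry*, Graduate Texts in Mathematics 150, Springer, 1995.

[E2] D. Eisenbud, *The Geometry of Syzygies*, Graduate Texts in Mathematics 229, Springer, 2005.

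[HHT] X. Hong, Y.-S. Huang and M. C. Tsakiris, *A sublinear bound for the regularity of subspace arrangements*, arXiv:2607.18892.
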